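\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\mysection}[1]{\section{#1}\setcounter{equation}{0}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\tr}{\operatorname{tr}}
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bT{\mathbb{T}}
\def\dashnorm{\,\,\text{\bf--}\kern-.5em\|}

\begin{document}

\title[Sharp Aleksandrov estimates with Morrey drift]
{The sharp range of Aleksandrov's estimate for elliptic equations with Morrey drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $p$ and $q>1$ for which Aleksandrov's estimate holds for uniformly elliptic equations with measurable coefficients, a free term in $L_p$, and a drift that is small in the critical Morrey space based on $L_q$. The range is $q>\kappa$, $p>\max(\kappa,d/2)$, where $\kappa$ is an explicit zero of a Krawtchouk polynomial. For $q\le\kappa$ even the maximum principle fails. An arbitrary $L_d$ function may be added to the drift, and the constant depends only on its norm.
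\end{abstract}

\maketitle

\mysection{Introduction and main results}

We work in $\bR^d$, $d\ge2$, and write $D_i$, $D_{ij}$ for partial derivatives and $Du$, $D^2u$ for the gradient and the Hessian. The open ball with center $x$ and radius $\rho$ is $B_\rho(x)$, $B_\rho=B_\rho(0)$, and $2B$ is the ball concentric with $B$ of twice the radius. Put
$$
\dashnorm g\|_{L_q(B)}=\Big(\frac1{|B|}\int_B|g|^q\,dx\Big)^{1/q}.
$$

Fix $\delta\in(0,1]$, and let $\bS_\delta$ consist of the symmetric $d\times d$ matrices with eigenvalues in $[\delta,\delta^{-1}]$. In a bounded domain $\Omega$ we consider
$$
L=a^{ij}D_{ij}+b^iD_i,
$$
where $a$ and $b$ are measurable and $a$ takes values in $\bS_\delta$. We always extend $b$ by zero outside $\Omega$.

The critical exponent is defined by means of the Krawtchouk polynomials
$$
K_m(x)=K_m(x;\theta,l)=\sum_{i=0}^m\binom mi\binom xi\binom li^{-1}(-\theta)^{-i}.
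$$
For integers $1\le m<l\le d$, let $\kappa_{l,m}$ be the smallest zero of $K_m(\cdot\,;\theta_{l,m},l)$, where $\theta_{l,m}=m/(m+\delta^2(l-m))$, and set
$$
\kappa=\kappa(d,\delta)=\max_{1\le m<l\le d}\kappa_{l,m}.
$$
We have
\begin{equation}\label{kappa}
\frac{d}{1+(d-1)\delta^2}=\kappa_{d,1}\le\kappa<d .
\end{equation}
Furthermore, $\kappa=2/(1+\delta^2)$ if $d=2$, and $\kappa\to\kappa(d,1)=1$ as $\delta\uparrow1$ in every dimension. Our main results are the following two theorems.

\begin{theorem}\label{main}
Let $\kappa<q\le d$ and $\max(\kappa,d/2)<p<\infty$. There are constants $\bar b>0$ and $N$, depending only on $d,\delta,p,q$, with the following property. Let $n\ge0$ be an integer, and assume that among any $n+1$ pairwise disjoint balls $B_\rho(x)$ at least one satisfies
\begin{equation}\label{morrey}
\rho\dashnorm b\|_{L_q(B_\rho(x))}\le\bar b .
\end{equation}
Then for any $v\in W^2_{p,\rm loc}(\Omega)\cap C(\bar\Omega)$ we have in $\Omega$
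\begin{equation}\label{abp}
v\le\sup_{\partial\Omega}v+N^{n+1}R^{2-d/p}\|(Lv)_-\|_{L_p(\Omega)},\qquad R=\operatorname{diam}\Omega .
\end{equation}
\end{theorem}

\begin{theorem}\label{counter}
Let $\delta<1$, $1\le q\le\kappa$, and $\bar b>0$. There exist an operator $L$ in $B_1$ satisfying \eqref{morrey} for all balls and a function $v\in C^{1,1}(\bar B_1)$ such that
$$
Lv\ge0\ \text{ a.e. in }B_1,\qquad v=0\ \text{ on }\partial B_1,\qquad v(0)>0 .
$$
\end{theorem}

\begin{corollary}\label{cor}
Let $p,q,\bar b$ be as in Theorem \ref{main}. Let $b=b_1+b_2$, where $b_1$ satisfies \eqref{morrey} for all balls with $\bar b/2$ in place of $\bar b$, and $b_2\in L_d(\bR^d)$. Then \eqref{abp} holds with $N\exp(N\|b_2\|_{L_d}^d)$ in place of $N^{n+1}$, where $N=N(d,\delta,p,q)$.
\end{corollary}

Indeed, by H\"older's inequality, a ball violating \eqref{morrey} contributes at least $\bar b^d/N$ to $\int|b_2|^d\,dx$.

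The case $p=d$, $b\in L_d$ is due to Aleksandrov \cite{Al}. Fabes and Stroock \cite{FS} found that $p$ can be taken below $d$ if $b=0$. This was extended to bounded $b$ by Cabr\'e \cite{Ca}, to $b\in L_{d+\varepsilon}$ by Fok \cite{Fo}, and to $b\in L_d$ by Krylov \cite{Kr1} (see also \cite{JW}). Dong and Krylov \cite{DK} proved Theorem \ref{main} in balls for $n=0$, $d_0<q<d$, and $d_0d/q<p<d$. Krylov \cite{Kr2} allowed $p=q=d_0$ and required \eqref{morrey} only for $\rho\le\rho_0$; see also \cite{Kr3}. In these results $d_0\in(d/2,d)$ is an unspecified constant which comes from Gehring's lemma.

For $b=0$ the best exponent was found by Astala, Iwaniec, and Martin \cite{AIM} when $d=2$, and recently by Chen, Trudinger, and Wang \cite{CTW} when $d\ge3$. It equals $\max(\kappa,d/2)$. Pucci's conjecture, which concerns a different normalization of $a$, is proved in \cite{CTW} and by Hung and Wu \cite{HW}. It is noted in \cite{CTW} that the sharp estimate persists for $b\in L_{2p}$, a space smaller than $L_d$.

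Theorem \ref{main} reaches the sharp range of $p$ with critical drifts, which appears to be new even for $b\in L_d$. It also shows that the threshold for $q$ is $\kappa$ and not $\max(\kappa,d/2)$. Thus $q$ may be close to $1$ when $\delta$ is close to $1$. The hypothesis of \cite{Kr2} is covered with $n\le N(d)(1+R/\rho_0)^d$. As pointed out in \cite{DK}, the theorem there does not imply the estimates of \cite{Al,Kr1}, whose constants depend only on $\|b\|_{L_d}$. For uniformly elliptic operators Corollary \ref{cor} does.

\begin{remark}\label{sharp}
Estimate \eqref{abp} fails for $p\le\max(\kappa,d/2)$ even if $b=0$. For $p\le d/2$ this is classical, and for $p\le\kappa$ see \cite{CTW} or the end of Section \ref{s5}. The exponential dependence on $n$ is also necessary. Take $\Omega=B_1$, $a^{ij}=\delta^{ij}$, $b=-d\,x|x|^{-2}I_{|x|>\varepsilon}$, and $v=1-|x|^2$. Then $\|(Lv)_-\|_{L_p}=N\varepsilon^{d/p}$, while one can take $n\le N\|b\|^d_{L_d}=N\ln(1/\varepsilon)$. The only case with $q\ge1$ that our theorems leave open is $q=\delta=1$. We do not try to find the best $\bar b$.
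\end{remark}

In Section \ref{s2} we prove a measure estimate for all exponents above $\kappa$. Section \ref{s3} converts it into a $W^2_t$-estimate for Pucci's equation for $t>\kappa$, including $t\le d/2$. As in \cite{DK}, such an estimate allows one to treat the drift as a perturbation. In Section \ref{s4} we do this for the Green's function, away from a finite set. Theorem \ref{counter} is proved in Section \ref{s5}.

The number $\kappa$, the function $Q$ below, the $k$-subharmonic obstacle, and the ideas of Lemmas \ref{lemQ}, \ref{lemF}, and \ref{lemlam} come from \cite{CTW}. The main theorems there only see the exponent $\max(\kappa,d/2)$, whereas we need $\kappa$ itself, so we give full proofs.

\mysection{A measure estimate}\label{s2}

For symmetric matrices $M$ introduce Pucci's functions
$$
P(M)=\max_{a\in\bS_\delta}\tr(aM),\qquad
F(M)=-P(-M)=\delta\tr M_+-\delta^{-1}\tr M_- .
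$$
Note that $P$ is subadditive and $F(M_1+M_2)\le F(M_1)+P(M_2)$. We identify symmetric functions on $\bR^d$ with functions of the eigenvalues of a matrix. The identity matrix is $I$, and $\bT$ is the torus $\bR^d/\mathbb Z^d$.

We recall some facts about $K_j$ (see \cite[Section 9.11]{KLS} and \cite[Sections 3.3, 3.41]{Sz}). For fixed $l$ and $\theta\in(0,1)$ set
$$
(A_\theta y)_j=(l-j)\theta(y_j-y_{j+1})+j(1-\theta)(y_j-y_{j-1}),\qquad 0\le j<l .
$$
The sequence $y_j=K_j(x)$ is the unique solution of $A_\theta y=xy$ with $y_0=1$. The $K_j$ are orthogonal with respect to a binomial distribution on $\{0,\dots,l\}$. Hence the zeros of $K_m$ are simple and lie in $(0,l)$, the smallest zero strictly decreases with $m$, and there is an integer strictly between any two zeros. In particular, $\kappa<d$ and $\kappa$ is continuous in $\delta$. Since $K_m(1;m/l,l)=0$, we also get $\kappa(d,1)=1$.

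Put $e_j=K_j(\kappa_{l,m};\theta_{l,m},l)$, so that $e_j>0$ for $j<m$ and $e_m=0$. The recurrence and induction on $j$ give $e_0>e_1>\dots>e_m$. Therefore, for $j<m$,
\begin{equation}\label{Ae}
(A_\theta e)_j=\kappa_{l,m}e_j+(\theta-\theta_{l,m})c_j,
\end{equation}
where $c_j=(l-j)(e_j-e_{j+1})+j(e_{j-1}-e_j)>0$.
Let $\lambda^j\in\bR^d$ have $j$ entries equal to $1-1/\theta$, $l-j$ entries equal to $1$, and $d-l$ zero entries. Then
\begin{equation}\label{Flam}
F(\lambda^m)=\delta^{-1}m(1/\theta_{l,m}-1/\theta).
\end{equation}

For the rest of this section fix a noninteger $r\in(\kappa,d)$ and let $k=\lfloor r\rfloor$. Let $\sigma_j$ be the elementary symmetric functions and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. It is well known (see \cite{CNS}) that $\Gamma_k$ is a convex cone, both of vectors and of matrices, that it is preserved by adding nonnegative matrices, and that $\sigma_k=0$ on $\partial\Gamma_k$. Deleting an entry maps $\bar\Gamma_k$ into $\bar\Gamma_{k-1}$. Thus, if $\lambda_1\ge\dots\ge\lambda_d$ are the ordered entries of $\lambda\in\bar\Gamma_k$, then $\lambda_k+\dots+\lambda_d\ge0$. It follows that $|\lambda_i|\le d\lambda_k$ for $i\ge k$, and
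\begin{equation}\label{sig}
|\sigma_j(\lambda)|\le N|\lambda|^{k-1}\lambda_k^{j-k+1},\qquad j\ge k .
\end{equation}
For $\beta>0$ define
$$
Q(\lambda,\beta)=(-1)^k\sum_{j=0}^d\frac{(-1)^j\sigma_j(\lambda)\beta^{r-j}}{r-j}.
$$
On $\bar\Gamma_k$ put $Q(\lambda)=Q(\lambda,\lambda_k)$ if $\lambda_k>0$, and $Q(\lambda)=0$ otherwise. By \eqref{sig} this function is continuous, and it is homogeneous of degree $r$. Observe that
\begin{equation}\label{dQ}
\partial_\beta Q(\lambda,\beta)=(-1)^k\beta^{r-1}\prod_i(1-\lambda_i/\beta).
\end{equation}
For $l\ge k$, partial fractions give
\begin{equation}\label{Q0}
Q(\lambda^0,1)=l!\prod_{j=0}^l|r-j|^{-1}>0 .
\end{equation}
In particular, $Q(I)>0$.

\begin{lemma}[cf. Propositions 3.2 and 4.2 of \cite{CTW}]\label{lemQ}
{\rm(i)} We have $Q\le0$ on $\partial\Gamma_k$.

{\rm(ii)} If $z\in C^{1,1}(\bT)$ and $H=I+D^2z\in\bar\Gamma_k$ a.e., then $\int_\bT Q(H)\,dx\ge Q(I)$.
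\end{lemma}

\begin{proof}
Introduce the continuous function
$$
R_k(\lambda)=(-1)^k\Big[I_{\lambda_k<1}\prod_i(1-\lambda_i)-\sum_{j<k}(-1)^j\sigma_j(\lambda)\Big].
$$
Integrating term by term over $t<\lambda_k$ and over $t>\lambda_k$, we find that on $\bar\Gamma_k$
\begin{equation}\label{mellin}
Q(\lambda)=\int_0^\infty(\sigma_k-R_k)(\lambda/t)\,t^{r-1}\,dt .
\end{equation}
By \eqref{sig}, the integral of the absolute value is at most $N|\lambda|^r$.

To prove (i) it suffices to show, in any dimension, that $R_k\ge0$ on $\bar\Gamma_k$. If $\lambda_1<1$, put $\pi(s)=\prod(1-s\lambda_i)$. For $s\in[0,1]$ we have
$$
(-1)^k\pi^{(k)}(s)=k!\,\pi(s)\,\sigma_k\big((\lambda_i/(1-s\lambda_i))_i\big)\ge0,
$$
because $\lambda_i/(1-s\lambda_i)\ge\lambda_i$. Taylor's formula gives $R_k\ge0$. If $\lambda_1\ge1$, then $R_1=1$, and for $k\ge2$ we use induction and the identity
$$
R_k(\lambda)=(\lambda_1-1)R_{k-1}(\lambda')+\sigma_{k-1}(\lambda'),\qquad \lambda'=(\lambda_2,\lambda_3,\dots).
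$$

To prove (ii), first take any smooth periodic $z$ and $t>0$, $t\neq1$. For almost every $y$ the function $(t-1)|x|^2/2-z(x)-y\cdot x$ on $\bR^d$ has only nondegenerate critical points, finite in number. Let $\nu_j(y)$ be the number of those of index $j$. Apply the Morse inequalities \cite[\S5]{Mi} to this function if $t>1$, and to its negative if $t<1$. They say that $\sum_j\nu_js^j-s^\iota$ is $1+s$ times a polynomial with nonnegative coefficients, where $\iota=0$ in the first case and $\iota=d$ in the second. Hence
$$
(-1)^k\Big[\sum_{j<k}(-1)^j\nu_j(y)-I_{t>1}\Big]\le0 .
$$
Integrate this over a cell of the lattice $(t-1)\mathbb Z^d$. The area formula for the map $(t-1)x-Dz(x)$ and periodicity yield
$$
(-1)^k\Big[\int_\bT I_{\lambda_k(H)<t}\det(tI-H)\,dx-(t-1)_+^d\Big]\le0 .
$$
The minors of $D^2z$ have zero mean, so that $\int_\bT\sigma_j(H)\,dx=\sigma_j(I)$. It follows that
$$
\int_\bT(\sigma_k-R_k)(H/t)\,dx\ge(\sigma_k-R_k)(I/t).
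$$
By mollification this extends to $z\in C^{1,1}(\bT)$. Now (ii) follows from \eqref{mellin} and Fubini's theorem.
\end{proof}

\begin{lemma}\label{lemF}
On $\bar\Gamma_k$ we have $Q\le NF_+^r$, where $N=N(d,\delta,r)$.
\end{lemma}

\begin{proof}
We first show that $Q\le0$ on the compact set
$$
Z=\Big\{\lambda\in\bar\Gamma_k:F(\lambda)\le0,\ \sum|\lambda_i|=1\Big\}.
$$
Suppose that $\max_ZQ>0$, and let $\lambda$ be a maximizer with the largest Euclidean norm. By Lemma \ref{lemQ}(i), $\lambda\in\Gamma_k$. Put $\beta=\lambda_k>0$.

Assume that two entries $\lambda_i>\lambda_j$ are both positive or both negative. Let $\lambda(s)$ be obtained by replacing them with $\lambda_i+s$ and $\lambda_j-s$. For small $|s|$ we have $\lambda(s)\in Z$. Only one entry goes up and only one goes down, so $\lambda(s)$ has at least $k-1$ entries $\ge\beta$ and at most $k$ entries $>\beta$. By \eqref{dQ}, $Q(\lambda(s),\cdot)$ increases between the $(k+1)$st and the $k$th largest entries of $\lambda(s)$, and decreases between the $k$th and the $(k-1)$st (up to $+\infty$ if $k=1$). Hence
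$$
Q(\lambda(s),\beta)\le Q(\lambda(s))\le Q(\lambda).
$$
Since $Q(\cdot,\beta)$ is symmetric and affine in each variable, the left-hand side is
$$
Q(\lambda)+c\big[(\lambda_i+s)(\lambda_j-s)-\lambda_i\lambda_j\big]
$$
with a constant $c$. The bracket changes sign at $s=0$, so $c=0$. But then $\lambda(s)$, for small $s>0$, is a maximizer with a larger norm, which is impossible.

Thus $\lambda$ is, up to order, a positive multiple of $\lambda^m$ for some $\theta\in(0,1)$ and $1\le m<l\le d$ with $l-m\ge k$. By \eqref{Flam}, $\theta\le\theta_{l,m}$. If $S$ is symmetric and affine in each variable, and $y_j=S(\lambda^j)$, then
$$
\lambda^j\cdot DS(\lambda^j)=(A_\theta y)_j .
$$
For $S=\sigma_i$ the left-hand side is $iy_j$. For $S=Q(\cdot,1)$ and $j<l$ it is $ry_j$, by homogeneity in $(\lambda,\beta)$ and \eqref{dQ}. Consequently,
$$
\sigma_i(\lambda^m)=\binom liK_m(i),\qquad Q(\lambda^m)=Q(\lambda^0,1)K_m(r).
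$$
In view of \eqref{Q0}, $K_m$ is positive at $0,1,\dots,k,r$. Between two consecutive points of this list it has an even number of zeros and at most one zero. So it has no zeros in $[0,r]$, and $y_j:=K_j(r)>0$ for all $j\le m$. Let $t=\min_{j<m}y_j/e_j$. At a minimizing $j$ we get from \eqref{Ae} that
$$
ry_j=(A_\theta y)_j\le t(A_\theta e)_j\le t\kappa_{l,m}e_j=\kappa_{l,m}y_j ,
$$
contrary to $r>\kappa$. Hence $Q\le0$ on $Z$.

Now apply this with $\delta'<\delta$ such that $\kappa(d,\delta')<r$. We see that $Q(M)>0$ implies $\tr M_-<\delta'^2\tr M_+$, and therefore $|M|\le NF(M)$. Since $Q(M)\le N|M|^r$, the assertion follows.
\end{proof}

\begin{theorem}\label{measure}
Let $B$ be a ball, $w\in W^2_{2d}(B)$, and $w\le0$ on $\partial B$. Let $\mu>0$, $f\ge0$, and assume that $P(D^2w)\ge\mu-f$ a.e. in $\{w>0\}$. Then
$$
|\{w>0\}|\le N(d,\delta,r)\,\mu^{-r}\int_Bf^r\,dx .
$$
\end{theorem}

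\begin{proof}
By scaling we may assume that $\bar B\subset(0,1)^d$ and $\mu=d/\delta=P(I)$. We may also assume that $w$ is smooth in $\bar B$ and negative on $\partial B$. Indeed, take smooth $w_j\to w$ in $W^2_{2d}(B)$, apply the result to $w_j-\varepsilon$ and $f+N|D^2(w_j-w)|$, and let $j\to\infty$ and then $\varepsilon\downarrow0$. Extend $h=-w_+$ by zero to $(0,1)^d$ and then periodically. This function is Lipschitz continuous and semiconcave.

Let $\mathcal Z$ be the set of $\phi\in C(\bT)$ such that $\phi\le h$ and $I+D^2\phi\in\bar\Gamma_k$ in the sense of distributions. The last condition means that $|x|^2/2+\phi$ is subharmonic for a certain family of elliptic operators with constant coefficients. It is therefore preserved by translations, convex combinations, maxima, and uniform limits. The set $\mathcal Z$ contains the constant $\min h$. Put $z=\sup\mathcal Z$.

There is a constant $C$ such that, for any $\phi\in\mathcal Z$ and $y\in\bR^d$, the functions
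$$
\phi(\cdot+y)-C|y|,\qquad \tfrac12\big(\phi(\cdot+y)+\phi(\cdot-y)\big)-C|y|^2
$$
belong to $\mathcal Z$. The first shows that $z$ is Lipschitz continuous, and then $z\in\mathcal Z$ by Dini's theorem. The second shows that $z$ is semiconcave. Since $\Delta z\ge-d$, we conclude that $z\in C^{1,1}(\bT)$.

Set $H=I+D^2z$. We have $H\in\partial\Gamma_k$ a.e. in $\{z<h\}$. Otherwise there is a point $x_0$ of this set at which $z$ has a second-order Taylor polynomial $\pi$ with $I+D^2\pi\in\Gamma_k$. For small $\varepsilon$ and then small $\rho$ we could replace $z$ in $B_\rho(x_0)$ by $\max(z,\pi+\varepsilon(\rho^2/2-|x-x_0|^2))$ and obtain a larger element of $\mathcal Z$. Thus $Q(H)\le0$ a.e. in $\{z<h\}$.

Almost everywhere in $\{z=h=0\}$ we have $H=I$. Almost everywhere in $\{z=h<0\}$ we have $H=I-D^2w$ and
$$
F(H)\le P(I)-P(D^2w)\le f .
$$
Lemmas \ref{lemQ} and \ref{lemF} now give
$$
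Q(I)\le Q(I)\big(1-|\{w>0\}|\big)+N\int_Bf^r\,dx ,
$$
which is the desired inequality.
\end{proof}

\mysection{Second derivatives of solutions of Pucci's equation}\label{s3}

It is known (see \cite{Wi}) that for any $f\in L_{2d}(B_1)$ the equation $P(D^2u)=f$ has a unique solution $u\in W^2_{2d}(B_1)$ vanishing on $\partial B_1$, and
\begin{equation}\label{winter}
\|u\|_{W^2_{2d}(B_1)}\le N(d,\delta)\|f\|_{L_{2d}(B_1)} .
\end{equation}
By Aleksandrov's estimate, $u\in C(\bar B_1)$ depends continuously on $f$.

For $t>d_0$ the next theorem goes back to Escauriaza \cite{Es} and Winter \cite{Wi}; critical exponents in such estimates are also studied in \cite{DKi}. The proof replaces the Calder\'on--Zygmund decomposition by an obstacle problem, a device used for linear operators in \cite{OSS}.

\begin{theorem}\label{W2}
For $t\in(\kappa,d]$ and $u,f$ as above,
$$
\|u\|_{W^2_t(B_1)}\le N(d,\delta,t)\|f\|_{L_t(B_1)} .
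$$
\end{theorem}

\begin{proof}
Take a noninteger $r\in(\kappa,t)$ and $\lambda,\varepsilon>0$. Put
$$
f_1=fI_{|f|\le\lambda},\quad f_2=f-f_1,\quad J=\int_{B_1}|f_2|^r\,dx,\quad \chi(s)=\max(-1,\min(s,1)).
$$
By Schauder's fixed point theorem in $C(\bar B_1)$, there is $u_\varepsilon\in W^2_{2d}(B_1)$ vanishing on $\partial B_1$ such that
$$
P(D^2u_\varepsilon)=f_1-g,\qquad g=\lambda\chi(w/\varepsilon),\qquad w=u-u_\varepsilon .
$$
By subadditivity, $P(\pm D^2w)\ge\pm g-|f_2|$. For $0<\mu\le\lambda$ we have $\pm g\ge\mu$ on the set $\{\pm w>\varepsilon\mu/\lambda\}$. Theorem \ref{measure}, applied to $\pm w-\varepsilon\mu/\lambda$, gives
\begin{equation}\label{levels}
|\{|w|>\varepsilon\mu/\lambda\}|\le N\mu^{-r}J .
\end{equation}
For $\mu<\lambda$ the set on the left is $\{|g|>\mu\}$, and $|g|\le\lambda$. Hence $\int|g|^{2d}\,dx\le N\lambda^{2d-r}J$, and by \eqref{winter}
\begin{equation}\label{good}
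\|u_\varepsilon\|_{W^2_{2d}(B_1)}^{2d}\le N\int_{B_1}|f_1|^{2d}\,dx+N\lambda^{2d-r}J .
\end{equation}

Along a sequence $\varepsilon\downarrow0$, the $u_\varepsilon$ converge uniformly and weakly in $W^2_{2d}$ to a function $\tilde u$, which also satisfies \eqref{good}. By \eqref{levels} with $\mu=\lambda$ and Fatou's lemma, $|\{u\ne\tilde u\}|\le N\lambda^{-r}J$. Since $D^2u=D^2\tilde u$ a.e. in $\{u=\tilde u\}$, we obtain
$$
|\{|D^2u|>\lambda\}|\le N\lambda^{-2d}\int_{|f|\le\lambda}|f|^{2d}\,dx+N\lambda^{-r}\int_{|f|>\lambda}|f|^r\,dx .
$$
Multiplying by $\lambda^{t-1}$ and integrating over $\lambda>0$, we get the estimate for $D^2u$. The estimates for $u$ and $Du$ follow because $u=0$ on $\partial B_1$.
\end{proof}

\mysection{Proof of Theorem \protect\ref{main}}\label{s4}

In view of \eqref{kappa}, we can fix $r$ and $\gamma$ such that
$$
\kappa<r<\min(p,q),\qquad d/p<\gamma<\min\big(2,1+(d-1)\delta^2\big).
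$$
Primes on exponents denote H\"older conjugates. Constants $N$ depend only on $d,\delta,p,q$ unless indicated otherwise.

We use two standard tools. The first is the inequality of Fefferman and Chiarenza--Frasca \cite{CF}. If $1<r<q\le d$ and $\rho\dashnorm g\|_{L_q(B_\rho(x))}\le1$ for all balls, then
\begin{equation}\label{trace}
\|g\phi\|_{L_r(\bR^d)}\le N(d,q,r)\|D\phi\|_{L_r(\bR^d)},\qquad\phi\in W^1_r(\bR^d).
\end{equation}
The second is the Whitney covering. If $\omega$ is a bounded positive function on a set $E$ with Lipschitz constant at most $1/8$, then $E$ is covered by balls $B_{\omega(x_i)}(x_i)$, $x_i\in E$, whose doubles overlap at most $N(d)$ times.

Until the end of the proof of Theorem \ref{green} we assume that $a$ and $b$ are smooth in $\bR^d$ and $b=0$ outside $B_1$. We also assume that there is a finite set $\Sigma$, with $0\in\Sigma\subset B_4$, such that
\begin{equation}\label{hyp}
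\sup_{x,\rho}\rho\dashnorm bI_B\|_{L_q(B_\rho(x))}\le\hat b\quad\text{for every ball $B$ with } 2B\cap\Sigma=\emptyset .
\end{equation}
Here $\hat b=\hat b(d,\delta,p,q)>0$ is small and will be decreased finitely many times. Let $G\ge0$ be the Green's function of $L$ in $B_{14}$ with pole at the origin. It is smooth away from the origin, and
\begin{equation}\label{G}
\int_{B_{14}}GL\phi\,dx=-\phi(0)
\end{equation}
for all $\phi\in W^2_{2d}(B_{14})$ vanishing on $\partial B_{14}$. Call a ball $B$ \emph{regular} if $2B\subset B_{14}\setminus\Sigma$. Any ball contained in a regular ball is regular.

\begin{lemma}\label{local}
If $B_\rho(y)$ is regular, then
\begin{align}
\dashnorm G\|_{L_{r'}(B_{\rho/2}(y))}&\le N\dashnorm G\|_{L_1(B_\rho(y))},\label{RH}\\
\int_{B_{\rho/2}(y)}|b|G\,dx&\le N\hat b\rho^{-1}\int_{B_\rho(y)}G\,dx,\label{bG}\\
\int_{B_{\rho/2}(y)}G\,dx&\le N\int_{B_{\rho/8}(y)}G\,dx .\label{doubling}
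\end{align}
\end{lemma}

\begin{proof}
Shift and rescale so that the ball becomes $B_1$. Then $G$ is smooth in $\bar B_1$, and $\int GL\phi\,dx=0$ for $\phi\in W^2_{2d}$ supported in $\bar B_1$.

Take a bounded $f\ge0$ vanishing outside $B_{1/2}$ with $\|f\|_{L_r}\le1$. Let $u$ solve $P(D^2u)=-f$ in $B_1$ with zero boundary data. By Theorem \ref{W2}, $\|u\|_{W^2_r(B_1)}\le N$. Fix a nonnegative $\zeta\in C_0^\infty(B_1)$ equal to $1$ in $B_{1/2}$. Then
$$
L(\zeta u)\le-f+N(|u|+|Du|)+|b|\,|D(\zeta u)| .
$$
By \eqref{trace}, the $L_r$-norm of the last term is at most $N\hat b$. By the Sobolev embedding, $u$ and $Du$ are bounded in $L_s(B_1)$, where $s=rd/(d-r)>r$. Hence
$$
\int Gf\,dx\le N\|G\|_{L_{s'}(B_1)}+N\hat b\|G\|_{L_{r'}(B_1)} .
$$
By duality and interpolation, for any $\varepsilon>0$,
\begin{equation}\label{pre}
\|G\|_{L_{r'}(B_{1/2})}\le(\varepsilon+N\hat b)\|G\|_{L_{r'}(B_1)}+N(\varepsilon)\|G\|_{L_1(B_1)} .
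\end{equation}
The rescaled form of \eqref{pre} holds in every ball contained in $B_1$. Put
$$
S=\sup\big\{\tau^{d/r}\|G\|_{L_{r'}(B_{\tau/2}(x))}:B_\tau(x)\subset B_1\big\}<\infty .
$$
Cover $B_{\tau/2}(x)$ by $N(d)$ balls $B_{\tau/8}(x_i)$ centered in it, and apply \eqref{pre} in $B_{\tau/4}(x_i)$. Since $B_{\tau/2}(x_i)\subset B_1$, we get
$$
S\le N(\varepsilon+\hat b)S+N(\varepsilon)\|G\|_{L_1(B_1)} .
$$
For small $\varepsilon$ and $\hat b$ this proves \eqref{RH}. Estimate \eqref{bG} follows by H\"older's inequality.

For \eqref{doubling} we use a test function as in \cite{FS}. Let $\eta=(1-|x|^2)_+$ and $\phi=\eta^j$, where $j=j(d,\delta)\ge3$ is so large that
$$
a^{ik}D_{ik}\phi\ge j\eta^{j-2}\big(4(j-1)\delta|x|^2-2d/\delta\big)\ge\eta^{j-2}-NI_{B_{1/8}} .
$$
By \eqref{bG} and a Whitney covering with $\omega=(1-|x|)/8$,
$$
\int|b|\,|D\phi|G\,dx\le N\int|b|\eta^{j-1}G\,dx\le N\hat b\int\eta^{j-2}G\,dx .
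$$
For small $\hat b$, the equality $\int GL\phi\,dx=0$ now gives $\int\eta^{j-2}G\,dx\le N\int_{B_{1/8}}G\,dx$, which implies \eqref{doubling}.
\end{proof}

Let $\varrho(x)=\operatorname{dist}(x,\Sigma)$, and for $x\in B_7\setminus\Sigma$ set
$$
\bar G(x)=\dashnorm G\|_{L_1(B_{\varrho(x)/16}(x))} .
$$
The ball $B_{\varrho(x)/2}(x)$ is regular, so by \eqref{RH} and \eqref{doubling}
\begin{equation}\label{RH2}
\dashnorm G\|_{L_{r'}(B_{\varrho(x)/8}(x))}\le N\dashnorm G\|_{L_1(B_{\varrho(x)/4}(x))}\le N\bar G(x).
\end{equation}
The second inequality shows that $\bar G(y)\le N\bar G(x)$ if $|x-y|\le\varrho(x)/8$. By iteration, for any rectifiable curve $\ell$ joining $x$ and $y$ in $B_7\setminus\Sigma$,
\begin{equation}\label{chain}
\bar G(y)\le N\exp\Big(N\int_\ell\frac{ds}{\varrho}\Big)\bar G(x).
\end{equation}
Across a long annulus we need a better estimate. It is obtained from a test function that is constant inside the annulus and so does not see the drift there.

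\begin{lemma}\label{annulus}
Let $z\in B_1\setminus\Sigma$, $s\ge\varrho(z)$, and $32s\le t\le6$. Assume that the annulus $\{s<|x-z|<t\}$ does not meet $\Sigma$. Then for $|x_1-z|=4s$ and $|x_2-z|=t/2$,
$$
s^{d-\gamma}\bar G(x_1)\le N+Nt^{d-\gamma}\bar G(x_2).
$$
\end{lemma}

\begin{proof}
Write $\tau=|x-z|$. Fix a smooth $\zeta$ with values in $[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Set
$$
\chi(\tau)=(1-s/\tau)_+^2\zeta(\tau/t),\qquad\phi(x)=\int_\tau^\infty\sigma^{1-\gamma}\chi(\sigma)\,d\sigma .
$$
Then $\phi\in C^2$, $\phi$ is constant for $\tau\le s$ and zero for $\tau\ge t/2$, and $0\le\phi\le N$ because $\gamma<2$. With $\hat a=a^{ij}D_i\tau D_j\tau$ we have
$$
-a^{ij}D_{ij}\phi=\tau^{-\gamma}\big[(\tr a-\gamma\hat a)\chi+\hat a\tau\chi'\big],
$$
$$
\tr a-\gamma\hat a\ge(d-1)\delta-(\gamma-1)_+/\delta>0 .
$$
For $s<\tau<t/4$ we have $\chi'\ge0$ and $\chi+\tau\chi'\ge1-s/\tau$. Hence there $-a^{ij}D_{ij}\phi\ge W/N$, where $W=\tau^{-\gamma}(1-s/\tau)$. For $t/4\le\tau\le t/2$ we have $|D^2\phi|\le Nt^{-\gamma}$.

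Next, $|D\phi|\le(\tau-s)W$ in $\{s<\tau<t/2\}$. Take a Whitney covering of this set with $\omega=(\tau-s)/8$. The doubled balls are regular, so \eqref{bG} gives
$$
\int|b|\,|D\phi|G\,dx\le N\hat b\int_{s<\tau<3t/4}WG\,dx .
$$
For small $\hat b$ we now deduce from \eqref{G} that
$$
\int_{s<\tau<t/4}WG\,dx\le N+Nt^{-\gamma}\int_{t/4\le\tau\le3t/4}G\,dx .
$$
Since $3s\le\varrho(x_1)\le5s$, the left-hand side is at least $s^{d-\gamma}\bar G(x_1)/N$. In the connected set $\{t/4\le\tau\le3t/4\}$ we have $t/12\le\varrho\le2t$. By \eqref{chain}, the last integral is therefore at most $Nt^d\bar G(x_2)$.
\end{proof}

\begin{theorem}\label{green}
Let $\nu$ be the number of points in $\Sigma$. Then
\begin{equation}\label{pointwise}
\bar G\le N^\nu\varrho^{\gamma-d}\quad\text{in }B_1\setminus\Sigma,
\end{equation}
and $\|G\|_{L_{p'}(B_1)}\le N^\nu$.
\end{theorem}

\begin{proof}
The function $\psi=(|x|-1)_+^3$ is convex, and $b^iD_i\psi=0$. Hence $L\psi\ge\delta\Delta\psi\ge I_{|x|>2}/N$. By \eqref{G} with $\phi=13^3-\psi$,
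\begin{equation}\label{top}
\int_{2<|x|<14}G\,dx\le N .
\end{equation}

Fix $z\in B_1\setminus\Sigma$. For a unit vector $e$ put $x_\tau=z+\tau e$ and
$$
\xi(\tau)=\sum_{y\in\Sigma}\frac{I_{|y-z|/2<\tau<2|y-z|}}{|x_\tau-y|},\qquad\text{so that}\quad\frac1{\varrho(x_\tau)}\le\frac2\tau+\xi(\tau).
$$
Since $d\ge2$, the function $1/|x|$ is locally integrable, and the average of $\int_0^\infty\xi\,d\tau$ over $e$ equals $N(d)\nu$. Choose $e$ such that $\int_0^\infty\xi\,d\tau\le N(d)\nu$. In particular, the ray $\{x_\tau\}$ avoids $\Sigma$.

Set $H(\tau)=1+\tau^{d-\gamma}\bar G(x_\tau)$. By \eqref{chain}, for $s<t\le\min(32s,6)$,
\begin{equation}\label{step}
H(s)\le N\exp\Big(N\int_s^t\xi\,d\tau\Big)H(t).
\end{equation}
The numbers $|y-z|$, $y\in\Sigma$, divide $[\varrho(z),6]$ into at most $\nu$ intervals $[s,t]$. Estimate \eqref{step} holds for each of them. Indeed, if $t>32s$, we use \eqref{step} on $[s,4s]$ and on $[t/2,t]$, and Lemma \ref{annulus} in between. We also use \eqref{step} on $[\varrho(z)/2,\varrho(z)]$, and \eqref{chain} on the segment from $z$ to $x_{\varrho(z)/2}$. Multiplying these inequalities, we get
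$$
\varrho(z)^{d-\gamma}\bar G(z)\le N^\nu H(6).
$$
Here $5<|x_6|<7$ and $1<\varrho(x_6)<7$, so $H(6)\le N$ by \eqref{top}. This proves \eqref{pointwise}.

Finally, take a Whitney covering of $B_1\setminus\Sigma$ with $\omega=\varrho/8$. Since $p'<r'$, \eqref{RH2} and \eqref{pointwise} yield
$$
\int_{B_1}G^{p'}\,dx\le N^\nu\int_{B_2}\varrho^{(\gamma-d)p'}\,dx\le N^\nu\sum_{y\in\Sigma}\int_{B_2}|x-y|^{(\gamma-d)p'}\,dx .
$$
The last integrals are bounded by a constant $N$ because $\gamma>d/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After a shift and a dilation, it suffices to estimate $v(0)$ when $0\in\Omega\subset B_1$. By exhausting $\Omega$ from inside, we may assume that $\bar\Omega\subset B_1$ and that $v$ is of class $W^2_p$ in a neighborhood of $\bar\Omega$. We may also assume that $b$ is bounded. Indeed, as in \cite{DK}, the operators $L_j=I_{|b|\le j}L+I_{|b|>j}\Delta$ satisfy our hypothesis, and $(L_jv)_-\le(Lv)_-+I_{|b|>j}|\Delta v|$.

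Call a ball \emph{bad} if it violates \eqref{morrey}. Since $b$ is bounded, the radii of bad balls are bounded away from zero. Choose bad balls $B^1,B^2,\dots$ successively. Each $B^i$ is taken among the bad balls disjoint from the previous ones, with radius $\rho_i$ at most twice the infimum of the radii of such balls. The process stops after at most $n$ steps. Every bad ball meets some $B^i$, and for the first such $i$ its radius is at least $\rho_i/2$. It then contains a ball of radius $\rho_i/2$ that meets $B^i$. Let $\Sigma_0$ be the union over $i$ of $\rho_i/4$-nets of $2B^i$, each having at most $N(d)$ points. Then every bad ball meets $\Sigma_0$.

Now extend $a$ by $I$ and mollify $a$, $b$, and $v$. The mollified $v$ converge uniformly, and the corresponding functions $Lv$ converge in $L_p(\Omega)$. The mollified $b$ converge in $L_d$. By H\"older's inequality they eventually satisfy \eqref{morrey}, with $2\bar b$ in place of $\bar b$, for all balls missing $\Sigma_0$. So we may assume that $a,b,v$ are smooth, that $b=0$ outside $B_1$, and that $b$ has the property just stated.

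Put $\Sigma=(\Sigma_0\cap B_4)\cup\{0\}$. Let $B$ be a ball of radius $\rho$ with $2B\cap\Sigma=\emptyset$. If $B$ misses $B_1$, then $bI_B=0$. Otherwise $\rho<1$ and $2B\subset B_4$, so $2B$ misses $\Sigma_0$. Any ball of radius at most $\rho/2$ that meets $B$ lies in $2B$. For larger balls we use the bound for $B$ itself and $q\le d$. This gives \eqref{hyp} if $\bar b=\hat b/N(d)$. By the classical maximum principle and Theorem \ref{green},
$$
v(0)\le\sup_{\partial\Omega}v+\int_\Omega G(Lv)_-\,dx\le\sup_{\partial\Omega}v+N^{n+1}\|(Lv)_-\|_{L_p(\Omega)} .
\qedhere
$$
\end{proof}

\mysection{Proof of Theorem \protect\ref{counter}}\label{s5}

Here $\delta<1$, so $\kappa>1$ by \eqref{kappa}. By H\"older's inequality it suffices to treat $q=\kappa$.

\begin{lemma}\label{lemlam}
For any $\eta>0$ there is $\phi\in C_0^\infty((0,1)^d)$ such that
$$
\int_{(0,1)^d}F(I+D^2\phi)_+^\kappa\,dx\le\eta .
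$$
\end{lemma}

\begin{proof}
Define
$$
\Psi(M)=\inf_{\phi\in C^{1,1}(\bT)}\int_\bT F(M+D^2\phi)_+^\kappa\,dx .
$$
For any box $U$, the average of $F(M+D^2\phi)_+^\kappa$ over $U$ can be made arbitrarily close to $\Psi(M)$ with $\phi\in C_0^\infty(U)$. To see this, take a smooth almost minimizer $\phi$, replace it by $\zeta(x)j^{-2}\phi(jx)$ with a cutoff function $\zeta$, and let $j\to\infty$ and then $\zeta\uparrow I_U$. So we need only show that $\Psi(I)=0$.

Clearly, $0\le\Psi\le F_+^\kappa$, and $\Psi$ is homogeneous of degree $\kappa$. On diagonal matrices $\Psi$ is a symmetric function of the entries, and it is convex in each of them. Indeed, let $M=\vartheta M_1+(1-\vartheta)M_2$, where $M_1$ and $M_2$ differ only in the $i$th entry. There is $\phi_0(x^i)\in C^{1,1}(\bT)$ such that $M+D^2\phi_0$ equals $M_1$ in a slab of volume $\vartheta$ and $M_2$ in the complementary slab. Adding compactly supported almost minimizers in the two slabs, we get $\Psi(M)\le\vartheta\Psi(M_1)+(1-\vartheta)\Psi(M_2)$.

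Take $l,m$ with $\kappa_{l,m}=\kappa$, and let $\theta=\theta_{l,m}+\varepsilon$ with small $\varepsilon>0$. Put $y_j=\Psi(\lambda^j)$. By \eqref{Flam}, $y_m\le N\varepsilon^\kappa$. For small $s>0$, each nonzero entry of $(1-s)\lambda^j$ is a convex combination of the numbers $1$ and $1-1/\theta$. The weight of the number different from the corresponding entry of $\lambda^j$ is $s\theta$ if that entry is positive, and $s(1-\theta)$ if it is negative. By separate convexity,
$$
(1-s)^\kappa y_j\le y_j-s(A_\theta y)_j+O(s^2),\qquad\text{so that}\quad(A_\theta y)_j\le\kappa y_j .
$$
Let $t=\max_{j<m}y_j/e_j$. At a maximizing $j$ we have $(A_\theta(te-y))_j\le N\varepsilon^\kappa$. By \eqref{Ae},
$$
t(\kappa e_j+\varepsilon c_j)\le\kappa te_j+N\varepsilon^\kappa .
$$
Hence $\Psi(\lambda^0)=y_0\le t\le N\varepsilon^{\kappa-1}$. Since $\lambda^0$ does not depend on $\varepsilon$, we get $\Psi(\lambda^0)=0$.

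Finally, let $M_0$ be the diagonal matrix with entries $\lambda^0$. For large $\Lambda$ we have $P(I-\Lambda M_0)\le0$, and therefore $F(I+M)\le F(\Lambda M_0+M)$ for all $M$. It follows that $\Psi(I)\le\Lambda^\kappa\Psi(M_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $\eta>0$, a function $\phi$ from Lemma \ref{lemlam}, and a small $\varepsilon>0$. By subdividing a Whitney decomposition, we tile $B_1\setminus\{0\}$ by cubes $C_i=x_i+\ell_i[0,1)^d$ such that $\ell_i\le\varepsilon|x|$ for $x\in C_i$. Define
$$
v(x)=\frac{1-|x|^2}2-\sum_i\ell_i^2\,\phi\Big(\frac{x-x_i}{\ell_i}\Big).
$$
The terms of the sum have disjoint supports and uniformly bounded Hessians. Hence $v\in C^{1,1}(\bar B_1)$, $v=0$ on $\partial B_1$, and $v(0)=1/2$. If $\varepsilon\sup|D\phi|\le1/2$, then $|Dv(x)|\ge|x|/2$.

Let $a$ be equal to $\delta^{-1}$ on the span of the eigenvectors of $D^2v$ with positive eigenvalues, and to $\delta$ on its orthogonal complement. Then
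$$
a^{ij}D_{ij}v=P(D^2v)\ge-f,\qquad f:=F(-D^2v)_+ .
$$
We have $\int_{C_i}f^\kappa\,dx\le\eta|C_i|$ and $f\le f_0$, where $f_0$ depends on $\phi$ but not on $\varepsilon$. Set $b=fDv/|Dv|^2$. Then $Lv\ge0$ and $|b|\le2f/|x|$.

Consider any ball $B_\rho(y)$. In the cubes with $\ell_i>\rho$ we have $|b|\le2\varepsilon f_0/\rho$. The cubes with $\ell_i\le\rho$ that meet the ball lie in $B_{(1+\sqrt d)\rho}(y)$, and for each of them
$$
\int_{C_i}|b|^\kappa\,dx\le N\eta\int_{C_i}|x|^{-\kappa}\,dx .
$$
Since $\kappa<d$, the sum of these integrals is at most $N\eta\rho^{d-\kappa}$. Thus
$$
\rho\dashnorm b\|_{L_\kappa(B_\rho(y))}\le N(d,\delta)\eta^{1/\kappa}+2\varepsilon f_0 .
$$
This is less than $\bar b$ if we choose first $\eta$ and then $\varepsilon$ small enough.
\end{proof}

\begin{remark}
The same $a$ and $v$ satisfy $\|(a^{ij}D_{ij}v)_-\|_{L_\kappa(B_1)}^\kappa\le\eta|B_1|$, while $v(0)=1/2$. This shows that \eqref{abp} fails for $b=0$ and $p\le\kappa$, as stated in Remark \ref{sharp}.
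\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} A.D. Aleksandrov, {\em Uniqueness conditions and estimates for the solution of the Dirichlet problem}, Vestnik Leningrad. Univ., Vol. 18 (1963), No. 3, 5--29.

\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin, {\em Pucci's conjecture and the Alexandrov inequality for elliptic PDEs in the plane}, J. Reine Angew. Math., Vol. 591 (2006), 49--74.

\bibitem{Ca} X. Cabr\'e, {\em On the Alexandroff-Bakelman-Pucci estimate and the reversed H\"older inequality for solutions of elliptic and parabolic equations}, Comm. Pure Appl. Math., Vol. 48 (1995), 539--570.

\bibitem{CNS} L. Caffarelli, L. Nirenberg, and J. Spruck, {\em The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math., Vol. 155 (1985), 261--301.

\bibitem{CTW} S. Chen, N.S. Trudinger, and X.-J. Wang, {\em Sharp maximum estimates for linear uniformly elliptic equations with measurable coefficients}, arXiv:2610.23596.

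\bibitem{CF} F. Chiarenza and M. Frasca, {\em A remark on a paper by C. Fefferman}, Proc. Amer. Math. Soc., Vol. 108 (1990), 407--409.

\bibitem{DKi} H. Dong and S. Kitano, {\em Second order $L_p$ estimates for subsolutions of fully nonlinear equations}, arXiv:2311.04399.

\bibitem{DK} H. Dong and N.V. Krylov, {\em Aleksandrov's estimates for elliptic equations with drift in Morrey spaces containing $L_d$}, arXiv:2103.03955.

\bibitem{Es} L. Escauriaza, {\em $W^{2,n}$ a priori estimates for solutions to fully non-linear equations}, Indiana Univ. Math. J., Vol. 42 (1993), 413--423.

\bibitem{FS} E.B. Fabes and D.W. Stroock, {\em The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations}, Duke Math. J., Vol. 51 (1984), 997--1016.

\bibitem{Fo} K. Fok, {\em A nonlinear Fabes-Stroock result}, Comm. PDEs, Vol. 23 (1998), 967--983.

\bibitem{HW} J.-Y. Hung and N. Wu, {\em Sharp $L^q$ estimate of adjoint problem and Pucci conjecture}, arXiv:2610.19633.

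\bibitem{JW} P. Jung and K. Woo, {\em Fabes-Stroock approach to higher integrability of Green's functions and ABP estimates with $L_d$ drift}, J. Math. Pures Appl., Vol. 204 (2025), 103805.

\bibitem{KLS} R. Koekoek, P.A. Lesky, and R.F. Swarttouw, ``Hypergeometric orthogonal polynomials and their $q$-analogues'', Springer, Berlin, 2010.

\bibitem{Kr1} N.V. Krylov, {\em On stochastic equations with drift in $L_d$}, arXiv:2001.04008.

\bibitem{Kr2} N.V. Krylov, {\em On diffusion processes with drift in a Morrey class containing $L_{d+2}$}, arXiv:2104.05603.

\bibitem{Kr3} N.V. Krylov, ``Stochastic It\^o equations and parabolic second-order equations with singular drift'', arXiv:2605.03236.

\bibitem{Mi} J. Milnor, ``Morse theory'', Princeton University Press, Princeton, NJ, 1963.

\bibitem{OSS} Y. Ouyang, D. Spector, and C.B. Stockdale, {\em A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\bR^n$}, arXiv:2608.18068.

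\bibitem{Sz} G. Szeg\H{o}, ``Orthogonal polynomials'', 4th edition, Amer. Math. Soc., Providence, RI, 1975.

\bibitem{Wi} N. Winter, {\em $W^{2,p}$ and $W^{1,p}$-estimates at the boundary for solutions of fully nonlinear, uniformly elliptic equations}, Z. Anal. Anwend., Vol. 28 (2009), 129--164.

\end{thebibliography}
\end{document}
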